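\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{fact}{Fact}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ord}{\operatorname{ord}}

\title{Factoring random products of matrices in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a finite set of invertible matrices over an arbitrary field, and $x_n$ the position at time $n$ of a random walk with steps in $S$. We give a deterministic algorithm which, knowing only $n$ and the matrix $x_n$, expresses $x_n$ by a straight-line program over $S$, in time polynomial on average. The membership search problem is therefore tractable on random inputs in every finitely generated linear group. When the Zariski closure of the group is reductive, the algorithm writes $x_n$ as a product of exactly $n$ elements of $S$, a task which can be NP-hard in the worst case. This applies in particular to every finite set of braids.
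\end{abstract}

\tableofcontents

\bigskip
{\small\noindent{\bf Mathematics Subject Classification}: 20F10, 20G15, 60B15, 68Q25.

\noindent{\bf Key words}: Linear groups, Random walks, Membership search problem, Average-case complexity, Braid groups.}

\newpage
\section{Introduction}

The subject of this paper is the inverse problem for random products of matrices: given the product, find factors. In the worst case there is no hope of doing so efficiently. Mihailova \cite{Mih} constructed finitely generated subgroups of $F_2\times F_2\subseteq SL_4(\Z)$ for which membership is undecidable. Bounding the number of factors makes the problem decidable, but it can still be NP-complete \cite{MNU}. These results leave open what happens when the input is obtained by multiplying generators at random. This is the average-case form of the \emph{membership search problem}: one player produces an element of a subgroup, and another has to express it in the generators \cite[Sections 2 and 4]{Shp}. The problem arises in computations with matrix groups \cite{Hul}, and its presumed difficulty has been proposed as a basis for cryptography \cite{SZ}.

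\medskip
Polynomial algorithms exist in special ambient groups, such as the modular group \cite{CFKL,GS}. In general one tries to remove generators one at a time so as to decrease some length. This is the length-based approach of Hughes and Tannenbaum \cite{HT}. Garber, Kaplan, Teicher, Tsaban and Vishne \cite{GKTTV} improved it by keeping a list of candidates. They found it successful in experiments on random subgroups of braid groups, and pointed out that any other group first requires a good length function. The rigorous analyses we know of restrict the generators. Myasnikov and Ushakov \cite{MyU} treat randomly chosen subgroups. Begelfor, Miller and Venkatesan \cite{BMV} justify a norm reduction algorithm, which only uses the image of a vector, under a quantitative hypothesis on the matrices. In another direction, Morar and Ushakov \cite{MoU} allow any finitely generated subgroup of a finitely presented group, but their input is the original word disguised by random insertions of relators, and their analysis does not cover an input given as a matrix or a normal form. Finally, the generic-case algorithms of \cite{KMSS} recognize that a random element of the ambient group is \emph{not} in the subgroup, which is of no help here.

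\medskip
Our first theorem solves the problem in all linear groups, with no condition on the generators.

Let $S\subseteq GL_d(K)$ be a finite set. We may assume that the field $K$ is finitely generated, hence a finite extension of $\F(t_1,\dots,t_e)$, where $\F$ is its prime field. An element of $K$ is encoded by its coordinates in a fixed basis. Each coordinate is a reduced quotient of two polynomials with coefficients in $\Z$ (or in $\F$, if $\F$ is finite), all of which are listed. A product of $n$ elements of $S$ then has an encoding of length polynomial in $n$. Running times are counted in bit operations. A \emph{straight-line program} over $S$ is a sequence of instructions, each of which introduces an element of $S$, the inverse of an earlier term, or the product of two earlier terms. Its value is the last term.

Given a probability measure $\mu$ with support $S$, we write $x_n=b_1\cdots b_n$, where the $b_i$ are independent with law $\mu$.

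\begin{theorem}[Membership search]\label{thA}
Let $S\subseteq GL_d(K)$ be a finite set. There is a deterministic algorithm which, given $n\geq1$ and a matrix $g$ that is a product of $n$ elements of $S$, returns a straight-line program over $S$ with value $g$, and whose running time $T(n,g)$ has the following property. For every probability measure $\mu$ with support $S$, there are $C,\delta>0$ such that
\begin{equation}\label{levin}
\EE\big[T(n,x_n)^\delta\big]\leq Cn\qquad\text{for all } n\geq1 .
\end{equation}
If $K$ has positive characteristic, the output may be required to be a word in $S\cup S^{-1}$.
\end{theorem}

Condition \eqref{levin} says that the running time is polynomial on average in the sense of Levin \cite{Lev}. It implies that for every $\alpha>0$, the algorithm stops within $n^{O(1+\alpha)}$ steps with probability at least $1-n^{-\alpha}$. The group generated by $S$ need not be free, discrete, undistorted or finitely presented, and its membership problem may be undecidable.

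\medskip
Our second theorem produces an actual factorization, without inverses and with the right number of factors. We call an algebraic group \emph{reductive} if the unipotent radical of its identity component is trivial. This holds for the Zariski closure of any group acting completely reducibly on $\overline K^d$.

\begin{theorem}[Factorization]\label{thB}
Assume moreover that the group generated by $S$ has a reductive Zariski closure. Then the algorithm of Theorem \ref{thA} can be chosen to return $s_1,\dots,s_n\in S$ with $g=s_1\cdots s_n$.
\end{theorem}

If $S$ freely generates a free semigroup, the algorithm thus recovers the increments $b_1,\dots,b_n$ themselves. Randomness cannot be removed from the statement unless $\mathrm{P}=\mathrm{NP}$. Indeed, the subgroup of $F_2\times F_2$ with NP-complete bounded membership problem in \cite[Theorem 7.4]{MNU} projects onto both factors, so it is completely reducible in $SL_2(\Z)\times SL_2(\Z)$.

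\begin{corollary}[Braids]\label{corC}
Let $S$ be any finite subset of a braid group. There is a deterministic algorithm which, given $n$ and any word $w$ in the Artin generators representing a product $g$ of $n$ elements of $S$, writes $g$ as such a product. Its running time is at most $T(n,g)$ plus a polynomial in the length of $w$, where $T$ satisfies \eqref{levin} for every probability measure with support $S$.
\end{corollary}

To describe the method, suppose that $S$ generates a Zariski-dense subgroup of $SL_d(\Z)$. The \emph{profile} of a matrix $x$ records, up to a bounded error, the logarithms of the singular values of $x$ and of $x^{-1}g$. We explore the words in $S$ by increasing length, without ranking them. Instead we sort them according to their last $O(\log n)$ letters and the profiles of a bounded number of their prefixes. As in the Viterbi algorithm \cite{Vit}, we keep one word in each class. There are polynomially many classes, and the main point is that, with high probability, every word in the class of $b_1\cdots b_l$ has the value $x_l$.

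Throughout, $S$ is fixed, and the exponent $\delta$ depends on $\mu$. We make no claim about generating sets, dimensions or finite fields that grow with $n$.

\bigskip
\noindent{\bf Organization of the paper.}

Section \ref{sec-unique} proves the uniqueness property just described, for walks on simple algebraic groups over any field.

Section \ref{sec-algo} presents the algorithm, handles the unipotent radical by linear algebra, and derives the three results above.

Section \ref{sec-app} is an appendix. It extends to Markov chains a known estimate on the probability that a random product satisfies a polynomial equation.

\section{Locating a trajectory from its endpoint}\label{sec-unique}

The aim of this section is Proposition \ref{unique} below.

\subsection{Notations and strategy}\label{sec-not}

We will have to pass to subgroups of finite index, and it is then convenient to allow Markov increments. A \emph{source} in a group is a finite strongly connected directed graph, with vertex set $Q$ and base vertex $o$, in which every edge carries a positive transition probability and a group element, its \emph{label}. Loops and multiple edges are allowed. The label $\lambda(w)$ of a path $w$ is the product of the labels of its edges, from left to right. Under $\PP_q$ the Markov chain starts at $q\in Q$. We denote by $b_n$ the label of its $n$-th edge and set $x_n=b_1\cdots b_n$. The walks of the introduction are the sources with one vertex.

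The labels of the closed paths at $o$ form the \emph{loop semigroup}, and they generate the \emph{loop group}. The source is \emph{normalized} if all its labels belong to the loop group, which is then finitely generated.

For $m\leq n$ and any family of sets $Y(a)$ indexed by the group, the Markov property gives
\begin{equation}\label{markov}
\PP_q\big(x_m\in Y(x_m^{-1}x_n)\big)\leq\sum_{q'\in Q}\sum_a\PP_{q'}(x_{n-m}=a)\,\PP_q\big(x_m\in Y(a)\big).
\end{equation}

\medskip
In Section \ref{sec-unique}, $H$ is a connected simple algebraic group of adjoint type over $\overline K$, so that $H(\overline K)$ is simple as an abstract group. We fix a normalized source in $H(\overline K)$ whose loop group $\Delta$ is Zariski-dense. Its loop semigroup $\Delta^+$ is also Zariski-dense, because the closure of a semigroup is a group. The letters $C,c$ denote positive constants which depend only on the fixed data and may change from line to line.

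Choose irreducible representations $(\rho_j,V_j)_{1\leq j\leq r}$ of $H$ whose highest weights $\chi_j$ are strictly dominant and form a basis of the rational character space of a maximal torus. By Burnside's theorem, $\rho_j(\Delta^+)$ spans $\End(V_j)$. We put
$$D=(\dim V_1)^2 .$$

\begin{lemma}\label{field}
There exist a finitely generated field $k\subseteq\overline K$, a split $k$-structure on $H$ with $\Delta\subseteq H(k)$, bases of the $V_j$ in which the $\rho_j$ are defined over $k$, a subring $\OO\subseteq k$, and a finite set $\Sigma$ of absolute values on $k$, such that:
\begin{enumerate}
\item[(i)] the matrices of $\rho_j(\Delta)$ have their entries in $\OO$;
\item[(ii)] for some positive integers $n_v$, every non-zero $a\in\OO$ satisfies $\prod_{v\in\Sigma}|a|_v^{n_v}\geq1$;
\item[(iii)] $\rho_1(\Delta^+)$ is unbounded for some $v\in\Sigma$.
\end{enumerate}
Moreover, either $k$ is a number field, or $k$ is a finite extension of $K$ which is a function field in one variable over a subfield $k_0$, and $\Sigma$ consists of places of $k/k_0$.
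\end{lemma}

The proof is given in Section \ref{sec-abs}. Let $\|\cdot\|_v$ be the operator norm associated with the sup norm at $v$. For $\gamma\in H(k)$ we set
$$\ell_{j,v}(\gamma)=\log\|\rho_j(\gamma)\|_v,\qquad h(\gamma)=\max_{v\in\Sigma}\ell_{1,v}(\gamma),$$
and we call $\LL$ the finite family of the functions $\ell_{j,v}$. Since $\det\rho_j=1$, every $\ell\in\LL$ is non-negative and satisfies $\ell(\gamma^{-1})\leq C\ell(\gamma)+C$. It is also subadditive, so $\ell(x_n^{\pm1})\leq Cn$.

Given $g\in H(k)$, we say that $x,x'\in H(k)$ are \emph{$g$-similar} if
$$|\ell(x)-\ell(x')|\leq2\quad\text{and}\quad|\ell(x^{-1}g)-\ell(x'^{-1}g)|\leq2\qquad\text{for all }\ell\in\LL .$$

\begin{prop}[Uniqueness]\label{unique}
For all $n,m\geq1$, the following holds with $\PP_o$-probability at least $1-Cne^{-cm}$. If $0\leq p\leq n-Dm$ and $z\in\Delta$ are such that $zx_{p+im}$ is $x_n$-similar to $x_{p+im}$ for $i=0,\dots,D$, then $z=1$.
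\end{prop}

{\bf The proof has three steps.} In Section \ref{sec-align} we show that every point $x_l$ of the trajectory is \emph{aligned} between $1$ and $x_n$, in the sense that $\ell(x_l)+\ell(x_l^{-1}x_n)$ is close to $\ell(x_n)$ for all $\ell\in\LL$. In Section \ref{sec-dist} we show that a point similar to an aligned point is close to it. The hypothesis of Proposition \ref{unique} therefore makes all the conjugates $x_{p+im}^{-1}zx_{p+im}$ small. In Section \ref{sec-rigid} we show that only the identity stays small when it is conjugated along a random segment.

\medskip
The probabilistic input is the following.

\begin{fact}\label{escape}
Let $\mathcal F$ be a finite-dimensional space of regular functions on $H$ defined over $k$. There are $C,c>0$ such that for all non-zero $f\in\mathcal F$, $q\in Q$ and $m\geq0$,
$$\PP_q\big(f(x_m)=0\big)\leq Ce^{-cm}.$$
\end{fact}

For independent increments such estimates are known, in a much stronger form: see Becker and Breuillard \cite[Theorem 1.3]{BB} and the references there. We prove the version above in the appendix.

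\subsection{Absolute values}\label{sec-abs}

\begin{proof}[Proof of Lemma \ref{field}]
Suppose first that all the traces of $\rho_1(\Delta^+)$ lie in the algebraic closure $\overline\F$ of the prime field. Choose a basis of $\End(V_1)$ inside $\rho_1(\Delta^+)$. The trace form is non-degenerate, so every element of $\rho_1(\Delta^+)$ has its coordinates in $\overline\F$. The $\overline\F$-span of $\rho_1(\Delta^+)$ is thus an $\overline\F$-form of the algebra $\End(V_1)$. By the Skolem--Noether theorem, in a suitable basis of $V_1$ it consists of the matrices with entries in $\overline\F$. As $\Delta$ is finitely generated, $\rho_1(\Delta)$ has its entries in a finite extension $k$ of $\F$. This group is infinite, so $k$ is a number field.

In characteristic zero, $\rho_1$ identifies $H$ with the Zariski closure of $\rho_1(\Delta)$, which is defined over $k$. We enlarge $k$ so that $H$ is split, and the $\rho_j$ can then be defined over $k$. Let $\Sigma$ consist of the archimedean places and of those at which some entry of some $\rho_j(b)^{\pm1}$, with $b$ a label, is not integral. Let $\OO$ be the ring of elements that are integral outside $\Sigma$. Then (i) is clear and (ii) follows from the product formula. A subset of $\OO$ which is bounded at every $v\in\Sigma$ is finite, and this gives (iii).

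Suppose now that the trace $t$ of $\rho_1(\gamma)$ is transcendental over $\F$ for some $\gamma\in\Delta^+$. Let $k$ be a finite extension of $K$ over which $H$ is defined and split, and over which the labels and the $\rho_j$ are defined. Complete $t$ to a transcendence basis $t,t_2',\dots,t_e'$ of $k$ over $\F$, and put $k_0=\F(t'_2,\dots,t'_e)$. Then $k/k_0$ is a function field in one variable. Define $\Sigma$ and $\OO$ as before, using its places. Again (i) is clear and (ii) follows from the product formula. The element $t\in\OO$ has a pole $v$, which must belong to $\Sigma$. By the ultrametric inequality, $\rho_1(\gamma)$ has an eigenvalue of absolute value greater than $1$ at $v$, so its powers are unbounded.
\end{proof}

Property (ii) will be used through the next lemma.

\begin{lemma}\label{cramer}
Let $R\geq1$, and let $Z\cup\{z\}\subseteq\End(V_j)$ consist of matrices with entries in $\OO$ and of norm at most $e^R$ at every $v\in\Sigma$. If $z$ is in the span of $Z$, then $z$ is a linear combination of at most $(\dim V_j)^2$ elements of $Z$, with coefficients of absolute value at most $e^{CR}$ at every $v\in\Sigma$.
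\end{lemma}

\begin{proof}
Extract from $Z$ a basis of its span. By Cramer's rule, the coordinates of $z$ are quotients of determinants of bounded size in the entries of our matrices. These determinants lie in $\OO$ and are at most $e^{CR}$ at every $v\in\Sigma$. By (ii), the non-zero ones are at least $e^{-CR}$ at every $v\in\Sigma$.
\end{proof}

We also record that for all $a,a'\in\End(V_j)$,
\begin{equation}\label{units}
\max_E\|aEa'\|_v\geq c\,\|a\|_v\|a'\|_v,
\end{equation}
where $E$ runs over the matrix units. Indeed, every product of an entry of $a$ and an entry of $a'$ is an entry of some $aEa'$.

\subsection{Alignment and linear progress}\label{sec-align}

The next statement is a deviation inequality, in the terminology of \cite{MS}. The completions of $k$ need not be locally compact, so we do not appeal to the usual theory of random matrix products. We pass instead from exact to approximate vanishing by a Diophantine argument, as in \cite{HS}.

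\begin{prop}\label{align}
For all $\ell\in\LL$, $a\in H(k)$, $q\in Q$, $n\geq0$ and $t\geq0$,
$$\PP_q\big(\ell(a)+\ell(x_n)-\ell(ax_n)>t\big)\leq Ce^{-ct}.$$
\end{prop}

\begin{proof}
Write $\ell=\ell_{j,v}$ and let $m\geq1$. For $a'\in H(k)$, let $Y(a')$ be the set of labels $\gamma$ of paths of length $m$ such that
$$\ell(a\gamma a')<\ell(a)+\ell(a')-C_1m,$$
where $C_1$ is a large constant. Suppose that $\rho_j(Y(a'))$ spans $\End(V_j)$. By Lemma \ref{cramer}, each matrix unit $E$ is a combination of boundedly many of its elements, with coefficients at most $e^{Cm}$. Hence
$$\|\rho_j(a)E\rho_j(a')\|_v\leq e^{(C-C_1)m}\|\rho_j(a)\|_v\|\rho_j(a')\|_v,$$
with $C$ independent of $C_1$. For large $C_1$ this contradicts \eqref{units}.

So a non-zero linear form on $\End(V_j)$ vanishes on $\rho_j(Y(a'))$. Its composition with $\rho_j$ is a non-zero function on $H$, by Burnside's theorem. Fact \ref{escape} gives $\PP_q(x_m\in Y(a'))\leq Ce^{-cm}$, uniformly in $a$ and $a'$.

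If $n\geq m$, it follows from \eqref{markov} that, outside an event of probability $Ce^{-cm}$,
$$\ell(ax_n)\geq\ell(a)+\ell(x_m^{-1}x_n)-C_1m\geq\ell(a)+\ell(x_n)-Cm .$$
If $n<m$, we always have $\ell(a)+\ell(x_n)-\ell(ax_n)\leq\ell(x_n)+\ell(x_n^{-1})\leq Cm$. The proposition follows by taking $m$ proportional to $t$.
\end{proof}

\begin{lemma}\label{progress}
There is $\kappa>0$ such that $\PP_q\big(h(x_n)\leq\kappa n\big)\leq Ce^{-cn}$ for all $q\in Q$ and $n\geq0$.
\end{lemma}

\begin{proof}
Choose $\ell=\ell_{1,v}$ unbounded on $\Delta^+$. Almost surely the chain runs through every closed path at $o$. Every element of $\Delta^+$ is then of the form $x_i^{-1}x_l$, so $\sup_i\ell(x_i)=\infty$. Given $t>0$, let $\sigma$ be the first time at which $\ell(x_\sigma)\geq2t$. The strong Markov property and Proposition \ref{align}, with $a=x_\sigma$, yield
$$\PP_q\big(\ell(x_n)<t\big)\leq\PP_q(\sigma>n)+Ce^{-ct}.$$
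Hence $\ell(x_n)\to\infty$ in probability.

By Proposition \ref{align} again, there are $\eta,C_0>0$ such that $\EE_q\,e^{2\eta(\ell(a)+\ell(x_n)-\ell(ax_n))}\leq C_0$ for all $a,q,n$. By the Cauchy--Schwarz inequality, we can fix $p$ such that for all $a$ and $q$,
$$\EE_q\,e^{-\eta(\ell(ax_p)-\ell(a))}\leq\big(C_0\,\EE_q\,e^{-2\eta\ell(x_p)}\big)^{1/2}\leq\tfrac12 .$$
Iterating, we get $\EE_q\,e^{-\eta\ell(x_n)}\leq C2^{-n/p}$, and we conclude with Markov's inequality.
\end{proof}

\subsection{Distance between similar points}\label{sec-dist}

The following statement is deterministic. Its proof shows that an aligned point is close to a Weyl chamber determined by $g$. The use of highest weight vectors to compare a point with a point of a Weyl chamber is a technique found in \cite[Section 2.4]{Ben}, for real Lie groups and asymptotic chambers.

\begin{prop}\label{dist}
There is a constant $C_2$ with the following property. Let $R\geq2$ and $g,x,x'\in H(k)$. Assume that
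$$\ell(x)+\ell(x^{-1}g)\leq\ell(g)+R\qquad\text{for all }\ell\in\LL,$$
and that $x'$ is $g$-similar to $x$. Then $h(x^{-1}x')\leq C_2R$.
\end{prop}

Fix $v\in\Sigma$ and write $\ell_j=\ell_{j,v}$. Let $k_v$ be $\C$ if $v$ is archimedean, and the completion of $k$ otherwise. Let $A$ be a split maximal torus of $H$, choose a system of positive roots, and let $U^-$ be the unipotent subgroup corresponding to the negative roots. Let $e_j\in V_j$ be a highest weight vector.

\begin{lemma}\label{finite}
For all $u\in U^-(k_v)$, we have $\|\rho_1(u^{\pm1})\|_v\leq C\max(1,\|\rho_1(u)e_1\|_v)^C$.
\end{lemma}

We first explain how the lemma implies the proposition.

\begin{proof}[Proof of Proposition \ref{dist}]
Let $A^+$ be the set of $a\in A(k_v)$ such that $|\alpha(a)|_v\geq1$ for all positive roots $\alpha$. There is a bounded subgroup $\KK\subseteq H(k_v)$ for which the Cartan and Iwasawa decompositions hold:
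$$H(k_v)=\KK A^+\KK=A(k_v)U^-(k_v)\KK .$$
This is classical over $\C$. Over a discretely valued field it is \cite[4.4.3]{BT}, which does not require a finite residue field.

Multiplication by an element of $\KK$ changes each $\ell_j$ by $O(1)$. We may therefore translate $g,x,x'$ simultaneously on the left, and $g$ on the right, so that $g\in A^+$. Then $\ell_j(g)=\log|\chi_j(g)|_v+O(1)$.

Write $x=au^{-1}\omega$ with $a\in A(k_v)$, $u\in U^-(k_v)$ and $\omega\in\KK$. Put
$$\alpha_j=\log|\chi_j(a)|_v,\qquad\beta_j=\log\|\rho_j(u)e_j\|_v .$$
The component of highest weight of $\rho_j(u^{\pm1})e_j$ is $e_j$. It follows that
\begin{equation}\label{lower}
\beta_j\geq-C,\qquad\ell_j(x)-\alpha_j\geq-C .
\end{equation}
Moreover $\rho_j(x^{-1}g)e_j=\chi_j(a^{-1}g)\,\rho_j(\omega^{-1}u)e_j$, so that
$$\ell_j(x^{-1}g)\geq\ell_j(g)-\alpha_j+\beta_j-C .$$
The hypothesis on $x$ now gives $(\ell_j(x)-\alpha_j)+\beta_j\leq R+C$. In view of \eqref{lower}, we obtain $\alpha_j=\ell_j(x)+O(R)$ and $\beta_j=O(R)$. Lemma \ref{finite} then gives $\ell_1(u^{\pm1})=O(R)$.

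The point $x'$ satisfies the same hypothesis with $R+4$ in place of $R$. The same conclusions thus hold for a decomposition $x'=a'u'^{-1}\omega'$. Since $|\ell_j(x)-\ell_j(x')|=O(1)$, we have $\log|\chi_j(a^{-1}a')|_v=O(R)$ for all $j$. Every weight of $\rho_1$ is a rational combination of the $\chi_j$, so $\ell_1(a^{-1}a')=O(R)$. Finally,
$$x^{-1}x'=\omega^{-1}\,u\,(a^{-1}a')\,u'^{-1}\,\omega',$$
whence $\ell_1(x^{-1}x')=O(R)$. This holds for every $v\in\Sigma$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{finite}]
As $\chi_1$ is strictly dominant, the stabilizer of the line through $e_1$ is the Borel subgroup opposite to $U^-$. The orbit map $u\mapsto\rho_1(u)e_1$ is therefore injective on points. Its image is closed, being an orbit of a unipotent group in an affine variety \cite[Proposition 4.10]{Bor}. A bijective morphism between irreducible varieties is finite over a dense open subset of its target. By equivariance, the orbit map is finite over the whole orbit.

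Consequently, each entry of $\rho_1(u^{\pm1})$ is a root of a fixed monic polynomial whose coefficients are polynomial functions of $\rho_1(u)e_1$. The lemma follows from the usual bound on the roots of a monic polynomial.
\end{proof}

\subsection{Conjugation along a random segment}\label{sec-rigid}

The third ingredient is a probabilistic analogue of the weak proper discontinuity of \cite{BF}. The set $\{y\in\Delta:h(y)\leq R\}$ may be infinite, so a union bound over $y$ is not available. We argue on dimensions instead.

\begin{prop}\label{rigid}
There is $\varepsilon>0$ such that for all $q\in Q$ and $m\geq1$, the following holds with $\PP_q$-probability at least $1-Ce^{-cm}$. The only $y\in\Delta$ such that
$$h(x_{im}^{-1}\,y\,x_{im})\leq\varepsilon m\qquad\text{for } i=0,\dots,D$$
is $y=1$.
\end{prop}

It rests on the corresponding estimate for a single element.

\begin{lemma}\label{single}
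There is $\varepsilon_1>0$ such that for all $q\in Q$, $m\geq1$, and all $y\in\Delta\smallsetminus\{1\}$ with $h(y)\leq\varepsilon_1m$,
$$\PP_q\big(h(x_m^{-1}yx_m)\leq\varepsilon_1m\big)\leq Ce^{-cm}.$$
\end{lemma}

\begin{proof}[Proof of Proposition \ref{rigid}]
Let $\varepsilon\in(0,\varepsilon_1)$ be a small constant. We may assume that $\varepsilon m\geq1$. For $0\leq i\leq D$, set
$$Z_i=\{y\in\Delta:\ h(x_{lm}^{-1}\,y\,x_{lm})\leq\varepsilon m\ \text{ for } l=0,\dots,i\}.$$
These sets decrease with $i$, they contain $1$, and $Z_i$ depends only on the first $im$ steps. Let $\Omega_i$ be the event that $Z_i\neq\{1\}$ and that $\rho_1(Z_i)$ and $\rho_1(Z_{i+1})$ have the same span. The dimensions of the $D+1$ spans lie between $1$ and $D$. Hence, if $Z_D\neq\{1\}$, one of the events $\Omega_0,\dots,\Omega_{D-1}$ occurs. It suffices to bound the probability of each of them.

Condition on the first $im$ steps, and suppose that $Z_i\neq\{1\}$. Fix an element $y\neq1$ of $x_{im}^{-1}Z_ix_{im}$, so that $h(y)\leq\varepsilon m$. Let $a=x_{im}^{-1}x_{(i+1)m}$ be the label of the next $m$ steps. On $\Omega_i$, the matrix $\rho_1(y)$ is in the span of matrices $\rho_1(y')$ with $y'\in\Delta$ satisfying
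$$h(y')\leq\varepsilon m\qquad\text{and}\qquad h(a^{-1}y'a)\leq\varepsilon m .$$
By Lemma \ref{cramer}, it is a combination of at most $D$ of them, with coefficients at most $e^{C\varepsilon m}$. Conjugating this relation by $\rho_1(a)$ gives $h(a^{-1}ya)\leq C\varepsilon m$, with $C$ independent of $\varepsilon$. We choose $\varepsilon$ so that $C\varepsilon\leq\varepsilon_1$. By Lemma \ref{single}, the conditional probability of $\Omega_i$ is then at most $Ce^{-cm}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{single}]
Let $\varepsilon_1\in(0,1/4)$ be a small constant. We may assume that $\varepsilon_1m\geq1$. Put $p=\lceil\varepsilon_1m\rceil$, so that $p\leq2\varepsilon_1m\leq m/2$.

Let $W\subseteq\End(V_1)$ be the span of the matrices $\rho_1(\gamma^{-1}y\gamma)$, for $\gamma\in\Delta$. By Zariski density, $W\otimes\overline K$ contains all the conjugates of $\rho_1(y)$ under $H(\overline K)$. The group $H(\overline K)$ is simple, and a matrix algebra contains the inverses of its invertible elements. Burnside's theorem therefore shows that $W$ generates the algebra $\End(V_1)$.

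For $a\in\Delta$, let $Y(a)$ be the set of labels $\gamma$ of paths of length $p$ such that
$$h(a^{-1}\gamma^{-1}y\gamma a)\leq p .$$
We claim that if the matrices $\rho_1(\gamma^{-1}y\gamma)$, for $\gamma\in Y(a)$, span $W$, then $h(a)\leq C_3p$, with $C_3$ independent of $\varepsilon_1$ and $y$. Indeed, $\End(V_1)$ is then spanned by the matrices $\rho_1(z)$, where $z$ is a product of at most $D$ of these conjugates. Every such $z$ satisfies $h(z)\leq Cp$ and $h(a^{-1}za)\leq Dp$. Lemma \ref{cramer}, applied to the matrix units $E$, gives
$$\|\rho_1(a)^{-1}E\rho_1(a)\|_v\leq e^{Cp}\qquad\text{for all } v\in\Sigma .$$
The claim follows from \eqref{units}, as $\|\rho_1(a)^{-1}\|_v\geq1$.

Now choose $\varepsilon_1$ with $2C_3\varepsilon_1\leq\kappa/2$, where $\kappa$ is given by Lemma \ref{progress}. Suppose that $h(a)>\kappa(m-p)$. Then $h(a)>C_3p$, so there is a linear form $\varphi$, non-zero on $W$, such that the function
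$$f(\gamma)=\varphi\big(\rho_1(\gamma^{-1}y\gamma)\big)$$
vanishes on $Y(a)$. This function is non-zero. It belongs to the fixed finite-dimensional space spanned by the products of an entry of $\rho_1(\gamma^{-1})$ and an entry of $\rho_1(\gamma)$. By Fact \ref{escape}, $\PP_q(x_p\in Y(a))\leq Ce^{-cp}$.

The event in the statement implies that $x_p\in Y(x_p^{-1}x_m)$. By \eqref{markov} and Lemma \ref{progress}, its probability is at most $Ce^{-c(m-p)}+Ce^{-cp}$.
\end{proof}

\subsection{Proof of Proposition \ref{unique}}

Put $R=\varepsilon m/C_2$, with $C_2$ and $\varepsilon$ as in Propositions \ref{dist} and \ref{rigid}. We may assume that $R\geq2$. We apply Propositions \ref{align} and \ref{rigid} to the chain restarted at each time between $0$ and $n$. Outside an event of probability $Cne^{-cm}$, we find that
$$\ell(x_l)+\ell(x_l^{-1}x_n)\leq\ell(x_n)+R\qquad\text{for all } l\leq n \text{ and }\ell\in\LL,$$
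and that the conclusion of Proposition \ref{rigid} holds for each walk $(x_p^{-1}x_{p+l})_{l\geq0}$ with $p\leq n$.

Let $p$ and $z$ be as in the statement. Proposition \ref{dist}, with $g=x_n$, gives
$$h(x_{p+im}^{-1}\,z\,x_{p+im})\leq\varepsilon m\qquad\text{for } i=0,\dots,D .$$
Thus $y=x_p^{-1}zx_p$ satisfies the inequalities of Proposition \ref{rigid} for the walk restarted at time $p$. Hence $y=1$, and $z=1$. \qed

\section{The algorithm}\label{sec-algo}

We prove Theorems \ref{thA} and \ref{thB} in the following form, which also covers non-backtracking walks.

\begin{thm}\label{main}
Consider a source in $GL_d(K)$, and let $G$ be the Zariski closure of its loop group. There is a deterministic algorithm, independent of the transition probabilities, whose input is an integer $n\geq1$ and the label $g$ of a path of length $n$ starting at $o$, and whose output is a straight-line program over the labels with value $g$. Its running time satisfies \eqref{levin} under $\PP_o$.

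If $K$ has positive characteristic, the output may be required to be a word in the labels and their inverses. If $G$ is reductive, it may be required to be a path of length $n$ starting at $o$ with label $g$.
\end{thm}

The source is fixed, so finitely many algebraic data attached to it can be built into the algorithm. We may also replace $K$ by a finite extension or change its transcendence basis. The number of variables being fixed, these conversions and all arithmetic operations take polynomial time.

\subsection{Reduction to a connected group}\label{sec-red}

We first normalize the source. For each vertex $q$, choose a path from $o$ to $q$ with label $\tau_q$, taking $\tau_o=1$, and a path from $q$ to $o$ with label $\tau'_q$. Replace the label $b$ of each edge from $q$ to $q'$ by
$$\tau_q\,b\,\tau_{q'}^{-1}=(\tau_q\,b\,\tau'_{q'})(\tau_{q'}\tau'_{q'})^{-1}.$$
The loop semigroup $\Gamma^+$ and the loop group $\Gamma$ are unchanged, and the new labels lie in $\Gamma$. The label of a path from $o$ to $q$ is multiplied on the right by $\tau_q^{-1}$.

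Let $U$ be the unipotent radical of the identity component $G^\circ$. The structure of the reductive group $G^\circ/U$ provides a surjective morphism
$$\Phi=(\theta,\pi_1,\dots,\pi_s):G^\circ\longrightarrow Z\times H_1\times\dots\times H_s,$$
where $Z$ is a torus, the $H_i$ are simple of adjoint type, and $U$ has finite index in $\ker\Phi$. The group $\Gamma/(\Gamma\cap U)$ is finitely generated and linear, hence residually finite by Malcev's theorem. So $\Gamma$ has a normal subgroup $\Gamma_0\subseteq G^\circ$ of finite index with $\Gamma_0\cap\ker\Phi\subseteq U$.

Next we pass to the cover of the graph with vertex set $Q\times\Gamma/\Gamma_0$, in which an edge multiplies the second coordinate on the right by its label. It is strongly connected, because $\Gamma^+$ maps onto the finite group $\Gamma/\Gamma_0$. Its loop semigroup at $(o,1)$ is $\Gamma^+\cap\Gamma_0$. Finitely many translates of this semigroup cover $\Gamma^+$, so its Zariski closure is $G^\circ$. We normalize this new source as well.

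Paths from the base vertex in the old and in the new source correspond bijectively, and have the same probabilities. Their labels differ by a right factor which depends only on the terminal vertex in the new graph. We do not know this vertex, so we run in parallel one copy of the algorithm for each possibility. A copy will return an answer only after establishing an exact equality of matrices, so a wrong guess cannot produce a wrong answer. A copy that meets an undefined operation is abandoned. This costs a constant factor in time.

\medskip
\emph{From now on we assume that the source is normalized, that $G$ is connected, that $\Gamma\cap\ker\Phi\subseteq U$, and that the terminal vertex is known.} We write $x\equiv x'$ when $\Phi(x)=\Phi(x')$. For $x,x'\in\Gamma$, this means that $x'x^{-1}\in U$.

Applying $\pi_i$ to the labels gives a source in $H_i$ as in Section \ref{sec-unique}. We denote by $k_i$, $\LL_i$ and $D_i$ the associated objects, and put $D=\max(1,D_1,\dots,D_s)$. After enlarging $K$ and changing the basis, we may assume that $K$ contains the $k_i$, that all our morphisms are defined over $K$, and that $U$ consists of upper unitriangular matrices.

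\subsection{Profiles}

Fix the input $(n,g)$. The \emph{profile} of $x\in\Gamma$ consists of the element $\theta(x)$, together with the numbers
$$\ell\big(\pi_i(x)\big),\qquad\ell\big(\pi_i(x^{-1}g)\big)\qquad(1\leq i\leq s,\ \ell\in\LL_i),$$
each rounded to an integer, with an error at most $1$, by a fixed deterministic procedure. The profile depends only on $\Phi(x)$. If $x$ and $x'$ have the same profile, then $\pi_i(x)$ and $\pi_i(x')$ are $\pi_i(g)$-similar for every $i$.

\begin{lemma}\label{profiles}
The labels of the paths of length at most $n$ have at most $(2n)^C$ distinct profiles. The profile of such a label can be computed in time $(2n)^C$.
\end{lemma}

\begin{proof}
The integers in the profile are $O(n)$. As $Z$ is abelian, $\theta(\lambda(w))$ is determined by the number of times the path $w$ uses each edge. This proves the first assertion.

The matrices involved in the profile are products of $O(n)$ matrices from a fixed finite set. They are computed from $x$ and $g$ by fixed morphisms, in polynomial time. It remains to evaluate absolute values of their entries. If $k_i$ is a number field, we find the coordinates of an entry in a basis of $k_i$ over $\Q$ by linear algebra. We then compute its valuations, and approximate its complex images, in the usual way. A fixed absolute precision is enough, as the norms are at least $1$.

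Otherwise, extend the place to a place $v$ of the function field $K/k_0$. Let $B_0$ be the valuation ring of its restriction to $k_0(t)$, and $B$ the integral closure of $B_0$ in $K$. It is a free $B_0$-module of finite rank, and we fix a basis. By weak approximation, fix $\varpi\in B$ of order $1$ at $v$ and of order $0$ at the other maximal ideals of $B$. Fix also $\zeta\in B$ of order $0$ at $v$ and of positive order at the others. If $a\neq0$ has an encoding of polynomial length, so does $a^{-1}$, and the orders of $a$ at these finitely many places are bounded in absolute value by a known polynomial $M$. Then
$$\ord_v(a)\geq l\iff a\,\varpi^{-l}\zeta^M\in B .$$
The right-hand side says that finitely many rational functions of $t$ have no pole at a fixed place. We test it for all $|l|\leq M$ in polynomial time.
\end{proof}

\subsection{The lists of candidates}\label{sec-lists}

Let $m\geq1$ be a parameter, and put $L=Dm$. The \emph{signature} of a path of length $l\geq L$ consists of its last $L$ edges, and of the profiles of the labels of its prefixes of lengths $l,\ l-m,\ \dots,\ l-Dm$.

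We construct sets $W_0,\dots,W_n$, where $W_l$ consists of paths of length $l$ starting at $o$.
\begin{itemize}
\item For $l\leq L$, the set $W_l$ contains all such paths.
\item For $l>L$, extend every path of $W_{l-1}$ by one edge in all possible ways. For each signature that occurs, put the first extension with this signature in $W_l$.
\end{itemize}
By Lemma \ref{profiles} there are at most $(2ne^m)^C$ signatures, and the construction takes time $(2ne^m)^C$.

We call the lists \emph{complete} for a path $w$ of length $n$ if, for every $l\leq n$, there is $w_l\in W_l$ with the following properties. The last $\min(l,L)$ edges of $w_l$ are those of the prefix $w|_l$ of length $l$, and $\lambda(w_l)\equiv\lambda(w|_l)$.

\begin{prop}\label{complete}
With probability at least $1-Cne^{-cm}$, the lists built from the input $g=x_n$ are complete for the path followed by the chain.
\end{prop}

\begin{proof}
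Assume that the conclusion of Proposition \ref{unique} holds in each of the groups $H_i$. Call $w$ the path followed by the chain. We find $w_l$ by induction. For $l\leq L$ we take $w_l=w|_l$.

Let $l>L$. The path $w_{l-1}$ ends at the same vertex as $w|_{l-1}$, so we can extend it by the $l$-th edge of $w$. The extension has the same last $L$ edges as $w|_l$, and its label is $\equiv x_l$. Its prefix of length $l-jm$ therefore has a label $\equiv x_{l-jm}$, for $0\leq j\leq D$. So the extension has the signature of $w|_l$, and $W_l$ contains a path $w_l$ with this signature.

Put $z=\lambda(w_l)x_l^{-1}\in\Gamma$. Since $w_l$ and $w|_l$ have the same last $L$ edges, the prefix of $w_l$ of length $l-jm$ has label $zx_{l-jm}$, for $0\leq j\leq D$. This label has the same profile as $x_{l-jm}$. It follows that $\theta(z)=1$. Moreover Proposition \ref{unique}, with $p=l-D_im$, shows that $\pi_i(z)=1$ for every $i$. Hence $\lambda(w_l)\equiv x_l$.
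\end{proof}

If $G$ is reductive, the relation $\equiv$ is equality on $\Gamma$, and complete lists contain a solution to our problem. In general we still have to correct an error lying in $U$.

\subsection{The unipotent radical}

The correction is made by the classical elimination procedure for nilpotent groups. We give the details, to check that it takes polynomial time over any finitely generated field.

\begin{lemma}\label{unip}
Fix $d$ and $K$. Given upper unitriangular matrices $u,a_1,\dots,a_M\in GL_d(K)$, one can decide in polynomial time whether $u$ belongs to $\Lambda=\langle a_1,\dots,a_M\rangle$, and if so find a straight-line program for $u$ over the $a_i$. In positive characteristic one can find a word.
\end{lemma}

\begin{proof}
Let $N_j$ be the group of upper unitriangular matrices whose first $j-1$ superdiagonals vanish. Reading the $j$-th superdiagonal defines a homomorphism $\psi_j:N_j\to K^{d-j}$ with kernel $N_{j+1}$. Suppose that $u$ and the $a_i$ lie in $N_j$. We reduce the problem to the same problem in $N_{j+1}$. Since $N_d=\{1\}$, it is enough that each of these $d-1$ reductions takes polynomial time.

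After clearing a common denominator, the equation
$$\sum_i\nu_i\,\psi_j(a_i)=\psi_j(u),\qquad\nu\in\Z^M,$$
becomes a linear system of polynomial size over $\Z$, or over the finite field $\F$. In polynomial time we can decide whether it has a solution, find one, and find generators of the lattice of solutions of the homogeneous system. Over $\Z$ this is the theorem of Kannan and Bachem \cite{KB}. If there is no solution, then $u\notin\Lambda$. Otherwise, let $\nu$ be a solution and write $a^\nu=a_1^{\nu_1}\cdots a_M^{\nu_M}$. Then $u\in\Lambda$ if and only if $u(a^\nu)^{-1}\in\Lambda\cap N_{j+1}$.

The map $\nu\mapsto a^\nu$ induces a surjective homomorphism $\Z^M\to\Lambda/[\Lambda,\Lambda]$, and $[\Lambda,\Lambda]\subseteq N_{j+1}$. So $\Lambda\cap N_{j+1}$ is generated by $[\Lambda,\Lambda]$ and the elements $a^{\nu'}$, where $\nu'$ runs over our generators of the lattice. As $\Lambda$ is nilpotent of class less than $d$, the group $[\Lambda,\Lambda]$ is generated by the iterated commutators of the $a_i$ of lengths between $2$ and $d-1$. We thus obtain polynomially many generators of $\Lambda\cap N_{j+1}$.

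Expanding $a^\nu$ by the binomial formula gives a polynomial of degree less than $d$ in the matrices $a_i-1$, whose coefficients are products of binomial coefficients in the $\nu_i$. Hence the new matrices can be computed in polynomial time. Repeated squaring gives straight-line programs of polynomial length for them. In positive characteristic, all exponents can be chosen between $0$ and the characteristic, so the new matrices are words of polynomial length in the old ones.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{main}]
The algorithm runs through stages $m=1,2,\dots$ until one of them succeeds. Stage $m$ begins by building the lists of Section \ref{sec-lists}.

If $G$ is reductive, it looks in $W_n$ for a path with label $g$ and with the prescribed terminal vertex. There is one when the lists are complete for the path that produced $g$.

In general, it computes all the matrices
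$$\lambda(w')\,b\,\lambda(w'')^{-1},\qquad w'\in W_{l-1},\quad w''\in W_l,\quad1\leq l\leq n,$$
where $b$ is the label of an edge, and keeps those that are upper unitriangular. Let $\Lambda$ be the group they generate. For each $w'\in W_n$ such that $g\lambda(w')^{-1}$ is upper unitriangular, it tests whether this matrix belongs to $\Lambda$, using Lemma \ref{unip}. A positive answer gives a straight-line program for $g$, and a word in positive characteristic. Suppose that the lists are complete for a path with successive labels $b_1,\dots,b_n$ and product $g$. Then
$$g\,\lambda(w_n)^{-1}=\prod_{l=1}^n\lambda(w_{l-1})\,b_l\,\lambda(w_l)^{-1},$$
and every factor lies in $\Gamma\cap\ker\Phi\subseteq U$. So the stage succeeds.

The lists are always complete when $Dm\geq n$, so the algorithm stops. Let $M$ be the number of its last stage on the input $x_n$. Stage $m$ takes time $(2ne^m)^C$, hence
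$$T(n,x_n)\leq(2ne^M)^{C}.$$
By Proposition \ref{complete}, $\PP_o(M>m)\leq Cne^{-cm}$, and therefore $\EE_o\,e^{cM/2}\leq Cn$. For small $\delta>0$, Jensen's inequality gives
$$\EE_o\big[T(n,x_n)^\delta\big]\leq(2n)^{C\delta}\,(Cn)^{2C\delta/c}=O(n).\qedhere$$
\end{proof}

Theorems \ref{thA} and \ref{thB} are the case of a source with one vertex.

\begin{proof}[Proof of Corollary \ref{corC}]
The Lawrence--Krammer representation of a braid group is defined over a ring of Laurent polynomials in two variables with integer coefficients, and it is faithful \cite{Big,Kra}. The matrix of $w$ can be computed in time polynomial in the length of $w$. By a theorem of Budney \cite{Bud}, the representation preserves a definite Hermitian form when the variables are suitable algebraically independent complex numbers. Every subgroup of the braid group therefore acts completely reducibly over $\C$, and has a reductive Zariski closure. It remains to apply Theorem \ref{thB} to the image of $S$.
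\end{proof}

\section{Appendix: escape from hypersurfaces}\label{sec-app}

We prove Fact \ref{escape}, with the notations of Section \ref{sec-not}. All representations are algebraic and defined over $k$. The absence of invariant means is obtained by the argument of Furstenberg and Shalom, recalled in the introduction of \cite{BB}.

For a representation $V$ of $H$, let $X(V)$ be the set of $k$-lines in $V$ that are not fixed by $H$. By Zariski density, none of them is fixed by $\Delta$.

\begin{lemma}\label{mean}
There is no $\Delta$-invariant mean on $X(V)$.
\end{lemma}

\begin{proof}
Suppose first that $(\rho,V)$ is irreducible and non-trivial. It is absolutely irreducible, since $H$ is split. We claim that some element of $\rho(\Delta)$ has an eigenvalue of infinite order. Only finitely many roots of unity have degree at most $\dim V$ over the finitely generated field $k$. If the claim failed, the trace would thus take finitely many values on $\Delta$, and be constant on the connected group $H$. Then $\operatorname{tr}((\rho(\gamma)-1)\rho(\gamma'))=0$ for all $\gamma,\gamma'$, and $\rho$ would be trivial by Burnside's theorem.

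By \cite[Lemma 4.1]{Tits}, a finitely generated field with a distinguished non-zero element of infinite multiplicative order embeds in a local field in which this element has absolute value different from $1$. We obtain a local field $k'\supseteq k$ for which $\rho(\Delta)$ is unbounded in $SL(V\otimes k')$.

An invariant mean on $X(V)$ would give an invariant probability measure on the projective space of $V\otimes k'$. This measure vanishes on proper subspaces. Otherwise, among the subspaces of positive measure and least dimension, those of largest measure would form a finite invariant family, whereas every finite index subgroup of $\Delta$ is Zariski-dense. On the other hand, by unboundedness, suitable scalar multiples of elements of $\rho(\Delta)$ converge to a non-zero singular endomorphism. Its kernel has measure zero, so by invariance its image has full measure. This is a contradiction.

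\medskip
We treat a general $V$ by induction on the dimension. Let $V'\subseteq V$ be an irreducible subrepresentation. The set $X(V)$ is the union of three invariant subsets: $X(V')$, the set of lines that map to $X(V/V')$, and the set $X'$ of non-fixed lines that map to a fixed line of $V/V'$. The first two carry no invariant mean, so it suffices to consider $X'$. If $V'$ is trivial then $X'$ is empty, because $H$ is perfect.

Let $V'$ be non-trivial, and suppose that $X'$ carries an invariant mean. Then $X'$ contains a F\o lner sequence $(F_i)$. After splitting along orbits, we may assume that each $F_i$ lies in a single orbit. There is no fixed point, so $|F_i|\geq2$ for large $i$. The sets of pairs of distinct points of $F_i$ then form a F\o lner sequence too. Two distinct lines $\xi,\xi'$ in the same orbit of $X'$ have the same image in $V/V'$, so $(\xi+\xi')\cap V'$ is a line. This construction is equivariant, and yields an invariant mean on $X(V')$. We have seen that there is none.
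\end{proof}

\begin{lemma}\label{gap}
For every representation $V$ there are $C,c>0$ such that for all $\xi,\xi'\in X(V)$, $q\in Q$ and $m\geq0$,
$$\PP_q(x_m^{-1}\xi=\xi')\leq Ce^{-cm}.$$
\end{lemma}

\begin{proof}
Let $\pi$ be the stationary distribution on $Q$. For an edge $e$, denote by $e^-$, $e^+$, $b_e$ and $p_e$ its origin, its end, its label and its probability. Equip $Q\times X(V)$ with the product of $\pi$ and the counting measure. The operator
$$Pf(q,\xi)=\sum_{e^-=q}p_e\,f(e^+,b_e^{-1}\xi)$$
is a contraction of $L^2(Q\times X(V))$. It is enough to show that its spectral radius is less than $1$.

If it is not, there are unit vectors $f_i$ and a complex number $z$ of modulus $1$ with $\|Pf_i-zf_i\|\to0$. Expanding the squares, we get
$$\sum_e\pi(e^-)\,p_e\,\big\|f_i(e^+,b_e^{-1}\,\cdot)-zf_i(e^-,\cdot)\big\|^2=2-2\operatorname{Re}\langle Pf_i,zf_i\rangle\longrightarrow0 .$$
By following paths in the graph, we see that $\|f_i(o,\cdot)\|\to1$, and that the functions $|f_i(o,\cdot)|^2$ are asymptotically invariant in $\ell^1$ under $\Delta^+$, hence under $\Delta$. A limit point is an invariant mean, which contradicts Lemma \ref{mean}.
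\end{proof}

\begin{proof}[Proof of Fact \ref{escape}]
Let $\rho$ be the representation of $H$ on the span of the right translates of $\mathcal F$, which has finite dimension. Let $\mathcal A$ be the linear span of $\rho(\Delta)$. The group $H$ acts on $\mathcal A$ by left multiplication. Every non-zero $f\in\mathcal F$ is the composition of $\rho$ with a non-zero linear form on $\mathcal A$. For $0\leq j<\dim\mathcal A$, set
$$\omega_j(m)=\sup\big\{\PP_q(\rho(x_m)\in W):\ q\in Q,\ W\subseteq\mathcal A\text{ a subspace},\ \dim W\leq j\big\}.$$
We show by induction on $j$ that $\omega_j$ decays exponentially. Clearly $\omega_0=0$.

Let $W$ have dimension $j$. If $W$ is $H$-invariant, it contains no element of $\rho(\Delta)$, since $W\neq\mathcal A$. Otherwise it defines a point of $X(\Lambda^j\mathcal A)$. Fix $q,q'\in Q$. Let $x,\tilde x,a$ be independent, where $x$ and $\tilde x$ have the law of $x_m$ under $\PP_q$, and $a$ has the law of $x_{m'}$ under $\PP_{q'}$. The Cauchy--Schwarz inequality in the variable $a$, followed by Lemma \ref{gap}, gives
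\begin{align*}
\PP\big(\rho(xa)\in W\big)^2&\leq\PP\big(\rho(a)\in x^{-1}W\cap\tilde x^{-1}W\big)\\
&\leq\PP(x^{-1}W=\tilde x^{-1}W)+\omega_{j-1}(m')\\
&\leq Ce^{-cm}+\omega_{j-1}(m').
\end{align*}
By \eqref{markov}, it follows that
$$\PP_q\big(\rho(x_{m+m'})\in W\big)\leq|Q|\,\big(Ce^{-cm}+\omega_{j-1}(m')\big)^{1/2}.$$
Taking $|m-m'|\leq1$ completes the induction.
\end{proof}

\end{document}
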